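# Closed formulae for the second adjunction in Heisenberg and Kac–Moody categorification over any commutative ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** We express the leftward Kac–Moody caps, cups and bubbles attached to a Heisenberg action as ratios of Hankel determinants of Heisenberg bubbles. These formulae, and the passage between the two kinds of action, hold over any commutative ring, for additive categories, in both the degenerate and the quantum case. The method also applies to Frobenius Heisenberg categories. It rests on reformulating the inversion relation as a condition that is local on the affine line.

## 1. Introduction

**Previous results.** Over an algebraically closed field, Brundan, Savage and Webster [HKM] proved that a Heisenberg action on a locally finite Abelian or Schurian category splits into a Kac–Moody action, and conversely.

The main theorem of [BSW25, Th. 7.1] writes the leftward Heisenberg cap and cup as the Kac–Moody ones multiplied by "internal bubbles". Its quantum version [BSW25, Th. 8.3] is given with a sketched proof. The internal bubbles are themselves built from the unknown Kac–Moody caps and cups. So these theorems do not compute the Kac–Moody adjunction from the given Heisenberg action. In that direction, [BSW25, Th. 7.7] gives a characterization which the authors call "not very explicit".

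There are related splitting theorems, all over fields, for Kac–Moody actions with non-nilpotent dots [We], isomeric Heisenberg actions [BS], and affine Brauer actions [GRS, BSW26]. Mathas and Stroppel [MS] note that the quiver Hecke side of the theory is missing for non-trivial Frobenius algebras.

**What is new.**

1. We give closed formulae for the Kac–Moody caps, cups and bubbles that involve only Heisenberg data (Theorem A(c)).
2. We prove the formulae of [BSW25] and the splitting theorem of [HKM] over any commutative ring, for categories that need not be Abelian or Hom-finite (Theorems A and B). This includes a complete proof of the quantum formula, where a scalar factor has to be corrected (§5.5).
3. Theorem A uses neither the quadratic nor the braid relation. It therefore also covers the eigenfunctors of a Chevalley functor in a Kac–Moody action of any type.
4. We prove a splitting theorem, with the same formulae, for Frobenius Heisenberg actions (Theorem C).

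We do not treat the isomeric or Brauer cases.

**Sources of ideas.** Equation (1) below is the Sylvester equation that couples the zeros and poles of a rational matrix function [BGR], and that theory suggested our approach. The determinants are of the classical Heine type. The change of generators in §5.2 is that of [BK, Ro].

## 2. Statements

Throughout, $\Bbbk$ is a commutative ring and $\mathcal R$ is an idempotent complete additive $\Bbbk$-linear category. For $V\in\mathcal R$, let $Z_V$ be the centre of $\operatorname{End}(V)$. It acts by functoriality on the image of $V$ under any linear functor.

For a Laurent series $f$ in $u^{-1}$, we write $[f]_r$ for its $u^r$-coefficient and $[f]_{<0}$, $[f]_{\ge r}$ for truncations. It is *monic of degree $k$* if $f=u^k+$ lower terms.

### 2.1 Data

A *datum* consists of objects $P,Q,U$, endomorphisms $x$ of $P$ and of $Q$, and morphisms $\sigma:P\to Q$, $\varepsilon:P\to U$, $\eta:U\to Q$ such that
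$$x\sigma-\sigma x=\eta\varepsilon. \tag{1}$$
It has *charge $k$* if the following matrix is invertible:
$$M_k=\begin{cases}(\sigma,\ \eta,\ x\eta,\dots,x^{-k-1}\eta):P\oplus U^{\oplus -k}\to Q,&k\le0,\\ (\sigma,\ \varepsilon,\ \varepsilon x,\dots,\varepsilon x^{k-1})^{\mathsf T}:P\to Q\oplus U^{\oplus k},&k\ge0.\end{cases}$$
In that case let $\sigma':Q\to P$ be the first entry of $M_k^{-1}$, and define $c:Q\to U$ and $d:U\to P$ by
$$c=\begin{cases}\text{last entry of }M_k^{-1},&k<0,\\ \varepsilon x^k\sigma',&k\ge0,\end{cases}\qquad d=\begin{cases}\text{last entry of }M_k^{-1},&k>0,\\ -\sigma'x^{-k}\eta,&k\le0.\end{cases}$$
The *bubble series* is the monic $O\in\operatorname{End}(U)(\!(u^{-1})\!)$ of degree $k$ with
$$[O]_{<0}=c(u-x)^{-1}\eta,\qquad [O^{-1}]_{<0}=\varepsilon(u-x)^{-1}d. \tag{2}$$
It exists by Lemma 3.1. The first equation determines it when $k\le 0$, and the second when $k\ge0$.

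An endomorphism of a datum is a triple of endomorphisms of $P,Q,U$ commuting with the structure maps. It commutes with $M_k^{-1}$, hence with $c$, $d$ and $O$.

### 2.2 Dotted pairs

A *dotted pair* is an adjoint pair $(E,F)$ of $\Bbbk$-linear endofunctors of $\mathcal R$, with unit $\eta$ and counit $\varepsilon$, together with $x\in\operatorname{End}(E)$ and $s\in\operatorname{End}(E^2)$ such that
$$x_1s-sx_2=1=sx_1-x_2s,\qquad\text{where } x_1=xE,\ x_2=Ex.$$
Let $y\in\operatorname{End}(F)$ be the mate of $x$, so $x\eta=y\eta$ and $\varepsilon x=\varepsilon y$. For $g\in\operatorname{End}(E^2)$, define its *rotation*
$$\bar g=(FE\varepsilon)(FgF)(\eta EF):EF\to FE.$$
Then
$$\bar 1=\eta\varepsilon,\quad \overline{x_1g}=x\bar g,\quad \overline{gx_2}=\bar gx,\quad \overline{gx_1}=y\bar g,\quad \overline{x_2g}=\bar gy. \tag{3}$$
So $\sigma=\bar s$ satisfies
$$x\sigma-\sigma x=\eta\varepsilon=y\sigma-\sigma y. \tag{4}$$
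Each object $V$ thus gives a datum with $(P,Q,U)=(EFV,FEV,V)$. If it has a charge, its bubble series has coefficients in $Z_V$.

A *spectral partition* is a nonempty family $(S_i)_{i\in I}$ of multiplicative monoids of monic polynomials in $\Bbbk[u]$ such that:

- members of different $S_i$ are comaximal;
- for every $V$, some finite product of members of the $S_i$ kills $x$ on $EV$.

A polynomial killing $x$ on $EFV$ kills $y$ on $FV$, by adjunction. The Chinese remainder theorem therefore gives $E=\bigoplus E_i$ and $F=\bigoplus F_i$. Write $e_i$ for the projector onto $E_i$.

The components of $\eta,\varepsilon,x,s$ make each $(E_i,F_i)$ a dotted pair (see §4). We denote its invariants by $c_i,d_i,O_i$, and extend $c_i,d_i$ by zero to $FE$ and $EF$. Let $\sigma_{ij}:E_iF_j\to F_jE_i$ be the corresponding component of $\sigma$.

For finitely supported $h\in\mathbb Z^I$, put $|h|=\sum h_i$. Let $\mathcal R_h$ be the full subcategory of objects at which each $(E_i,F_i)$ has charge $h_i$ and each $\sigma_{ij}$ with $i\ne j$ is invertible.

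For a sequence $\mu=(\mu_r)_{r\ge0}$ and $\ell\ge1$, put
$$\Pi_{\ell,\mu}(v)=\frac{1}{\det(\mu_{r+r'})_{0\le r,r'<\ell}}\ \det\begin{pmatrix}\mu_0&\mu_1&\cdots&\mu_{\ell-1}\\ \vdots&&&\vdots\\ \mu_{\ell-2}&\mu_{\ell-1}&\cdots&\mu_{2\ell-3}\\ 1&v&\cdots&v^{\ell-1}\end{pmatrix},$$
and set $\Pi_{0,\mu}=0$.

**Theorem A.** *Consider a dotted pair with a spectral partition.*

**(a)** *The full subcategory of objects at which $(E,F)$ has charge $\kappa$ is $\bigoplus_{|h|=\kappa}\mathcal R_h$.*

**(b)** *Let $0\neq V\in\mathcal R_h$. Each $O_i$ is a unit of $Z_V[u,1/m_i]$ for some $m_i\in S_i$, almost all $O_i$ equal $1$, and $O=\prod_iO_i$. With $B_i=\prod_{j\ne i}O_j$,*
$$c=\sum_ic_i\,B_i(x),\qquad d=\sum_iB_i(x)^{-1}d_i.$$

**(c)** *For such $V$, choose $m\in S_i$, of degree $n$, that kills $x$ on $E_iV$ and $y$ on $F_iV$. Define elements of $Z_V$ by*
$$\mu_r=\Big[\frac{u^rO(u)}{m(u)}\Big]_{-1}-c\,\frac{x^r(1-e_i)}{m(x)}\,\eta,\qquad \nu_r=\Big[\frac{u^r}{O(u)m(u)}\Big]_{-1}-\varepsilon\,\frac{x^r(1-e_i)}{m(x)}\,d.$$
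*Then $|h_i|\le n$, all denominators below are invertible, and*
$$\boxed{\,c_i=c\ \Pi_{n-h_i,\mu}(x)\,e_i,\qquad d_i=e_i\,\Pi_{n+h_i,\nu}(x)\ d,\qquad O_i=\frac{m(u)\det(\mu_{r+r'})}{\det(u\mu_{r+r'}-\mu_{r+r'+1})}\,}$$
*where $0\le r,r'<n-h_i$ in the last formula.*

The integer $h_i$ can also be read off from $O$. Specialize along any homomorphism from $Z_V$ to an algebraically closed field. By (b),
$$h_i=\text{the number of zeros minus poles of }O\text{ at roots of members of }S_i. \tag{5}$$

*Example.* Let $O=1/(u(u-b))$ with $b\in\Bbbk^\times$, and $m=u$. This occurs at the vacuum of a level two cyclotomic quotient. Then $h_i=-1$ and $(\mu_0,\mu_1,\mu_2)=(-b^{-2},-b^{-1},0)$, so $c_i=c\,(x-b)e_i$.

### 2.3 Heisenberg and Kac–Moody actions

We use the presentations of the Heisenberg categories in [BSW25, §§3, 8], read over $\Bbbk$.

- In the degenerate case, put $\theta(u)=u+1$ and $\beta=1$, and let $T$ be the upward crossing.
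- In the quantum case, $q$, $z=q-q^{-1}$ and $t$ are units of $\Bbbk$. Put $\theta(u)=q^2u$ and $\beta=q^2$, and let $T$ be $q$ times the positive crossing.

Set $\gamma(u)=\theta(u)-u$. In both cases the Hecke relations say that $\gamma(x)$ is invertible and
$$x_1T-Tx_2=\gamma(x_1)=Tx_1-x_2T,\qquad (T-\beta)(T+1)=0,\qquad T_1T_2T_1=T_2T_1T_2. \tag{6}$$
So $s=\gamma(x_1)^{-1}T$ defines a dotted pair.

A spectral partition is *compatible* if there is a fixed-point-free permutation $i\mapsto i^+$ of $I$ with
$$S_{i^+}=\{\beta^{\deg m}\,m(\theta^{-1}u):m\in S_i\}.$$
Put $a_{ij}=2\delta_{ij}-\delta_{i,j^+}-\delta_{j,i^+}$ and $\alpha_j=(a_{ij})_{i\in I}$. Put $\mathsf Q_{ii}=0$ and
$$\mathsf Q_{ij}(x_1,x_2)=(\theta x_1-x_2)^{\delta_{j,i^+}}(\theta x_2-x_1)^{\delta_{i,j^+}}\qquad(i\ne j).$$

A *Kac–Moody action* means axioms (KM0)–(KM3) of [BSW25, §2], without the Abelian and homogeneity assumptions. That is, there are adjoint pairs $(E_j,F_j)$, the functor $E_j$ shifts weights by $\alpha_j$, and the crossings $\tau:E_iE_j\to E_jE_i$ satisfy
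$$\begin{gathered}x_1\tau-\tau x_2=\delta_{ij}=\tau x_1-x_2\tau,\qquad \tau^2=\mathsf Q_{ij}(x_1,x_2),\\ \tau_1\tau_2\tau_1-\tau_2\tau_1\tau_2=\delta_{ik}\frac{\mathsf Q_{ij}(x_1,x_2)-\mathsf Q_{ij}(x_3,x_2)}{x_1-x_3}\quad\text{on }E_iE_jE_k.\end{gathered} \tag{7}$$
In addition, $\bar\tau$ is invertible for $i\ne j$, and $(E_i,F_i,x,\tau)$ has charge $h_i$ in weight $h$. The leftward Kac–Moody cap, cup and counterclockwise bubble series are by definition the $c,d,O$ of this last dotted pair.

**Theorem B.** **(a)** *Let $\mathcal R$ carry a Heisenberg action of central charge $\kappa$ with a compatible spectral partition. On $E_iE_j$, define*
$$\tau=\begin{cases}(\theta x_2-x_1)^{-1}(T-\beta),&i=j,\\ \big(T\cdot(x_1-x_2)-\gamma(x_1)\big)(\theta x_2-x_1)^{\delta_{i,j^+}-1},&i\ne j.\end{cases} \tag{8}$$
*This gives a Kac–Moody action on $\mathcal R=\bigoplus_{|h|=\kappa}\mathcal R_h$. Its leftward caps, cups and bubble series are the $c_i,d_i,O_i$ of Theorem A. The leftward Heisenberg cap, cup and counterclockwise bubble series are, in the degenerate and quantum cases respectively,*
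$$(c,\ -d,\ O)\qquad\text{and}\qquad(tz^{-1}cx^{-1},\ -t^{-1}z^{-1}x^{-1}d,\ tz^{-1}O). \tag{9}$$

**(b)** *Conversely, take a Kac–Moody action with these parameters, supported on weights with $|h|=\kappa$. Assume that each $V$ is killed by almost all $E_i$ and $F_i$, that a member of $S_i$ kills $x$ on $E_iV$, and that $\gamma(x)$ is invertible. Solving (8) for $T$ gives the relations (6) and the Heisenberg inversion relation of charge $\kappa$.*

In the degenerate case, (a) and (b) are mutually inverse. In the quantum case, (b) gives every relation except the one normalizing $t$.

*Examples of compatible partitions.*

1. Let $\Bbbk$ be Henselian local with algebraically closed residue field, and let all Hom modules be finitely generated. Take $S_i$ to be the monic lifts of powers of $u-i$. In the quantum case omit $i=0$, since $E_0=0$ by Nakayama's lemma. This includes the setting of [BSW25].
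2. Let $\Bbbk=\mathbb Z_{(p)}$ and $\mathcal R=\bigoplus_n\Bbbk\mathfrak S_n\text{-Mod}$, with induction and restriction. Take $I=\mathbb Z/p$, with $S_i$ generated by the $u-a$ for integers $a\equiv i \pmod p$.

### 2.4 Frobenius Heisenberg actions

Here $\Bbbk$ is an algebraically closed field and $\mathcal R$ is Hom-finite. Let $A$ be an indecomposable symmetric Frobenius algebra with dual bases $\{b\}$ and $\{b^\vee\}$.

An action of Savage's category $\mathcal Heis_{A,\kappa}$ [Sa, Def. 1.1] consists of $E,F,\eta,\varepsilon,x,s$ and a homomorphism $A\to\operatorname{End}(E)$ whose image commutes with $x$. The relations are $s^2=1$, the braid relation, and
$$sa_1=a_2s\quad(a\in A),\qquad x_1s-sx_2=\Delta:=\sum_bb_1b_2^\vee,$$
together with invertibility of $M_\kappa$. This matrix is now formed with $U=A\otimes V$ and
$$\tilde\eta(a\otimes v)=a\eta v,\qquad \tilde\varepsilon=\sum_bb\otimes\varepsilon b^\vee.$$

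**Theorem C.** *For such an action, take $S_i=\{(u-i)^n:n\geq 0\}$ for $i\in\Bbbk$.*

**(a)** *Theorem A holds with $\tilde\eta$, $\tilde\varepsilon$ and $Z(A)\otimes Z_V$ in place of $\eta$, $\varepsilon$ and $Z_V$.*

**(b)** *If $A$ is not simple, each $\mathcal R_h$ is stable under all $E_i$ and $F_i$, and $(E_i,F_i)$ defines an action of $\mathcal Heis_{A,h_i}$ on it. For $i\ne j$, we have $E_iE_j\cong E_jE_i$ and $E_iF_j\cong F_jE_i$.*

## 3. The inversion relation is local

In this section $Z$ is a commutative ring and all data consist of $Z$-modules. The results apply equally to a datum in $\mathcal R$ on which $Z$ acts by endomorphisms: apply $\operatorname{Hom}(W,-)$ for all $W$ and use Yoneda's lemma.

Given a datum, define
$$N=\{(p,f)\in P\times U(\!(u^{-1})\!):\ [f]_{<0}=\varepsilon(u-x)^{-1}p\},\qquad \pi(p,f)=\sigma p+\sum_{r\ge0}x^r\eta[f]_r.$$
The rule $u(p,f)=(xp,uf)$ makes $N$ a $Z[u]$-module. Let $u$ act on $Q$ by $x$. Since $[uf]_0=\varepsilon p$, equation (1) says that $\pi:N\to Q$ is $Z[u]$-linear. Put $K=\ker\pi$ and $\rho(p,f)=f$.

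**Lemma 3.1.** *The datum has charge $k$ if and only if $\pi$ is surjective and $\rho$ maps $K$ isomorphically onto $O^{-1}U[u]$ for some monic $O\in\operatorname{End}_Z(U)(\!(u^{-1})\!)$ of degree $k$. In that case $O$ is the bubble series, and*
$$(dv,\ O^{-1}v)\in K\quad(v\in U),\qquad c\,\pi(p,f)=[Of]_{-1}\quad((p,f)\in N). \tag{10}$$
*If $U\ne0$, the datum has at most one charge.*

*Proof.* Identify $N$ with $P\oplus U[u]$ by $(p,f)\mapsto(p,[f]_{\ge0})$. The map
$$N\to Q\oplus u^{-k}U[u],\qquad (p,f)\mapsto\big(\pi(p,f),[f]_{\ge-k}\big)$$
is block triangular. Its diagonal blocks are $M_k$ and the identity of $u^{\max(0,-k)}U[u]$. So charge $k$ means that $\pi$ is surjective and that
$$\rho_k:K\to u^{-k}U[u],\qquad (p,f)\mapsto[f]_{\ge-k}$$
is bijective. If this holds for two values of $k$, the truncation map between the two targets is bijective, which forces $U=0$.

For any monic $G$ of degree $-k$, the map $U[u]\to u^{-k}U[u]$, $g\mapsto[Gg]_{\ge-k}$, is unitriangular and hence bijective. This proves "if".

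Conversely, assume charge $k$ and write $\rho_k^{-1}(u^{-k}v)=(\tilde dv,Gv)$. Then $G$ is monic of degree $-k$. Extend $v\mapsto(\tilde dv,Gv)$ to a $Z[u]$-linear map $U[u]\to K$. Its composite with $\rho_k$ is bijective, so it is bijective. Its composite with $\rho$ is the injective map $g\mapsto Gg$. This proves "only if", with $O=G^{-1}$. The description of $Gv$ shows that $O$ is unique.

Next we show $\tilde d=d$. If $k>0$, membership of $(\tilde dv,Gv)$ in $K$ gives $\sigma\tilde d=0$ and $\varepsilon x^r\tilde d=\delta_{r,k-1}$ for $0\le r<k$. So $\tilde d$ is the last entry of $M_k^{-1}$. If $k\le0$, it gives
$$\sigma\tilde d+\sum_{0\le r<-k}x^r\eta[G]_r=-x^{-k}\eta,$$
and applying $\sigma'$ yields $\tilde d=d$.

The map $(p,f)\mapsto[Of]_{-1}$ kills $K$, so it equals $\tilde c\pi$ for a unique $\tilde c:Q\to U$. Evaluating on $(0,u^rv)$ and on $(p,\varepsilon(u-x)^{-1}p)$ gives
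$$\tilde cx^r\eta=[u^rO]_{-1},\qquad \tilde c\sigma=[O\,\varepsilon(u-x)^{-1}]_{-1}.$$
If $k<0$, these say that $\tilde cM_k=(0,\dots,0,1)$. If $k\ge0$, compose the second equation with $\sigma'$. Since $\sigma\sigma'=1$ and $\varepsilon x^r\sigma'=0$ for $r<k$, we get $\tilde c=\varepsilon x^k\sigma'$. So $\tilde c=c$ in both cases. This proves (10), and (2) follows. ∎

**Lemma 3.2.** *Suppose the datum has a charge, with bubble series $O\in Z(\!(u^{-1})\!)$, where $Z\subseteq\operatorname{End}(U)$. Let $m\in Z[u]$ be monic with $m(x)\eta=0$ and $\varepsilon m(x)=0$. Then $a=mO$ and $b=m/O$ are monic polynomials, and*
$$c\,b(x)=0,\qquad a(x)\,d=0.$$
*In particular, $O$ is a unit of $Z[u,1/m]$.*

*Proof.* By (2), $[mO]_{<0}=c(u-x)^{-1}m(x)\eta=0$, and similarly for $m/O$. By (10),
$$c\,b(x)\pi(p,f)=[mf]_{-1}=\varepsilon m(x)p=0,$$
and $\pi$ is surjective. Finally, $K$ contains both $a\cdot(dv,O^{-1}v)=(a(x)dv,mv)$ and $(0,mv)$. These are equal because $\rho|_K$ is injective. ∎

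Now suppose that $P=\bigoplus P_i$ and $Q=\bigoplus Q_i$ are finite $x$-stable decompositions with projectors $e_i$. Suppose that $m_i$ kills $x$ on $P_i$ and $Q_i$, where the $m_i\in Z[u]$ are monic and pairwise comaximal. Let $D^{(i)}$ be the datum on $(P_i,Q_i,U)$ with maps $e_i\sigma|_{P_i}$, $\varepsilon|_{P_i}$ and $e_i\eta$. We mark its invariants with a subscript $i$.

**Proposition 3.3.** *Let $O_i\in Z[u,1/m_i]^\times$ be monic of degree $h_i$. Put $O=\prod O_i$ and $B_i=O/O_i$. The datum has charge $\sum h_i$ and bubble series $O$ if and only if every $D^{(i)}$ has charge $h_i$ and bubble series $O_i$. In that case*
$$c|_{Q_i}=c_iB_i(x),\qquad e_id=B_i(x)^{-1}d_i.$$

*Proof.* By Lemma 3.1, the first condition means
$$\operatorname{coker}\pi=0,\qquad \ker(\rho|_K)=0,\qquad \rho(K)=O^{-1}U[u]. \tag{$*$}$$
Write $(*_i)$ for the corresponding statement about $D^{(i)}$ and $O_i$. These statements can be checked on a Zariski cover of $\operatorname{Spec}Z[u]$.

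Put $m_i'=\prod_{j\ne i}m_j$. We have $m_i'N\subseteq N_i\subseteq N$ and $\pi_i=e_i\pi|_{N_i}$. After inverting $m_i'$, the maps $N_i\to N$ and $e_i:Q\to Q_i$ become isomorphisms, and $B_i$ becomes a unit. So $(*)$ and $(*_i)$ become the same statement.

After inverting $m_i$, the statement $(*_i)$ holds automatically. Indeed, $m_i$ kills $\operatorname{coker}\pi_i$ and $\ker(\rho|_{K_i})\subseteq P_i$, and
$$m_iU[u]\subseteq\rho(K_i)\subseteq m_i^{-1}U[u].$$
The family $(m_i')_i$ generates the unit ideal, and so does each pair $m_i,m_i'$. The equivalence follows.

For the formulae, choose a positive power $g$ of $m_i'$ such that $gB_i$ and $gB_i^{-1}$ are polynomials. The operator $g(x)$ is invertible on $P_i$ and $Q_i$, and zero on the other summands.

For $\xi\in N_i$ we have $\pi(g\xi)=g(x)\pi_i(\xi)$. Applying (10) to both data gives
$$c\,g(x)\pi_i(\xi)=[Og\,\rho(\xi)]_{-1}=[O_i\,(gB_i)\rho(\xi)]_{-1}=c_i\,(gB_i)(x)\,\pi_i(\xi).$$
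As $\pi_i$ is surjective, this proves the first formula.

The elements $g\cdot(dv,O^{-1}v)$ and $(gB_i^{-1})\cdot(d_iv,O_i^{-1}v)$ both lie in $K_i$ and have the same image under $\rho$. They are therefore equal, which proves the second formula. ∎

The next lemma extends [HKM, Cor. 2.4] from finite-dimensional local algebras to all commutative rings.

**Lemma 3.4.** *Let $m=\prod m_i$. Suppose $O\in Z(\!(u^{-1})\!)$ is monic and $mO^{\pm1}\in Z[u]$. Then $Z$ is a finite product of rings, over each of which $O=\prod O_i$ with monic $O_i\in Z[u,1/m_i]^\times$.*

*Proof.* The monic polynomial $a=mO$ divides $m^2$. Hence $Z[u]/(a)=\prod\Lambda_i$, where $\Lambda_i=Z[u]/(a,m_i^2)$. Each $\Lambda_i$ is a finitely generated projective $Z$-module. After decomposing $Z$, we may assume that each has constant rank.

Let $a_i$ be the characteristic polynomial of $u$ on $\Lambda_i$, so that $a=\prod a_i$. By the Cayley–Hamilton theorem there is a surjection $Z[u]/(a_i)\to\Lambda_i$. It is an isomorphism, since both sides are projective of the same rank. So $a_i$ divides $m_i^2$, and we can take $O_i=a_i/m_i$. ∎

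## 4. Proof of Theorem A

We use two elementary facts about comaximal polynomials $f$ and $g$.

- A morphism intertwining an operator killed by $f$ with one killed by $g$ is zero.
- If two commuting operators are killed by $f$ and $g$ respectively, their difference is invertible.

Thus $x-y$ is invertible on $F_jE_i$ and $E_iF_j$ for $i\ne j$. So $\eta$ and $\varepsilon$ have no components there, and their remaining components make $(E_i,F_i)$ an adjoint pair. The relations for $s$ pass to its $E_iE_i$ component.

### Parts (a) and (b)

Fix $V\neq0$. Apply §3 with $Z=Z_V$, $P_i=E_iFV$, $Q_i=FE_iV$ and suitable $m_i\in S_i$. For almost all $i$ we have $P_i=Q_i=0$. For those $i$, the datum $D^{(i)}$ has charge $0$ and series $1$, so we may work with a finite set of indices.

For $j\ne k$, the component $E_iF_jV\to F_kE_iV$ of $\eta\varepsilon$ vanishes. By (4), the same component of $\sigma$ intertwines $y$, so it vanishes too. Therefore $D^{(i)}$ is the direct sum of the datum of $(E_i,F_i)$ and the data with $U=0$ given by the maps $\sigma_{ij}$, $j\ne i$. Consequently
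$$V\in\mathcal R_h\iff\text{every }D^{(i)}\text{ has charge }h_i,$$
and in that case $D^{(i)}$ has invariants $c_i,d_i,O_i$.

If $V\in\mathcal R_h$, Lemma 3.2 shows that $O_i\in Z_V[u,1/m_i]^\times$. Proposition 3.3 then gives charge $|h|$ at $V$, and all of (b).

Conversely, suppose $(E,F)$ has charge $\kappa$ at $V$. By Lemmas 3.2 and 3.4 and Proposition 3.3, idempotents of $Z_V$ split $V$ into objects of the categories $\mathcal R_h$ with $|h|=\kappa$.

To prove orthogonality, apply this splitting to $V\oplus V'$, where $V\in\mathcal R_h$, $V'\in\mathcal R_{h'}$, $h\ne h'$ and $|h|=|h'|=\kappa$. Charges pass to summands and are unique on nonzero objects. So the resulting idempotents are the projectors onto $V$ and $V'$. They are central in $\operatorname{End}(V\oplus V')$, whence $\operatorname{Hom}(V,V')=0$.

### Part (c)

The choice of $m$ gives $m(x)e_i\eta=0$ and $\varepsilon e_im(x)=0$. By Lemma 3.2,
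$$a=mO_i\qquad\text{and}\qquad b=m/O_i$$
are monic polynomials of degrees $n+h_i$ and $\ell=n-h_i$, with $ab=m^2$. In particular $|h_i|\le n$.

Put $m'=m_i'$. Every $f\in Z[u,1/mm']$ is uniquely the sum of a polynomial and two terms of negative degree, $f^\circ\in Z[u,1/m]$ and $f'\in Z[u,1/m']$. Define
$$\operatorname{res}f=[f^\circ]_{-1}=[f]_{-1}-[f']_{-1}.$$

Let $g=u^r/m$. By (2), modulo $Z[u,1/m]$ we have
$$gO\ \equiv\ g(u)\,c(1-e_i)(u-x)^{-1}\eta\ \equiv\ c(1-e_i)g(x)(u-x)^{-1}\eta.$$
The second congruence holds because $m(u)\,(g(u)-g(x))/(u-x)$ is polynomial in $u$. The last expression has negative degree and lies in $Z[u,1/m']$, so it is $(gO)'$. Hence
$$\mu_r=\operatorname{res}(u^rO/m)=\operatorname{res}(u^rB_i/b).$$
In the same way, $\nu_r=\operatorname{res}(u^rB_i^{-1}/a)$.

Let $\Lambda=Z[u]/(b)=Z[u,1/m']/(b)$. The functional $f\mapsto\operatorname{res}(f/b)$ on $Z[u,1/m']$ descends to a functional $\phi$ on $\Lambda$. On polynomials of degree less than $\ell$, it takes the coefficient of $u^{\ell-1}$. So the pairing $\phi(fg)$ on $\Lambda$ is perfect.

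Since $B_i$ is a unit of $\Lambda$, the pairing $\phi(fgB_i)$ is perfect too. Its Gram matrix in the basis $1,u,\dots,u^{\ell-1}$ is $H=(\mu_{r+r'})$, which is therefore invertible.

Let $\Pi$ be the polynomial of degree less than $\ell$ that represents $B_i^{-1}$ in $\Lambda$. Then $\phi(u^rB_i\Pi)=\delta_{r,\ell-1}$ for $0\le r<\ell$. So its coefficient vector is $H^{-1}(0,\dots,0,1)^{\mathsf T}$, and Cramer's rule gives $\Pi=\Pi_{\ell,\mu}$. Since $c_ib(x)=0$ by Lemma 3.2, part (b) yields
$$c\,\Pi(x)e_i=c_iB_i(x)\Pi(x)=c_i.$$
Likewise, $\Pi_{n+h_i,\nu}$ represents $B_i$ modulo $a$. Together with $a(x)d_i=0$, this gives the formula for $d_i$.

Finally, $(\mu_{r+r'+1})=HC$, where $C$ is the matrix of $u$ on $\Lambda$. Hence
$$\det(u\mu_{r+r'}-\mu_{r+r'+1})=b(u)\det H,$$
and $O_i=m/b$ gives the last formula. ∎

## 5. Proof of Theorem B

### 5.1 The Heisenberg conventions

In the degenerate case, the inversion relation is invertibility of $M_\kappa$, and (9) is the definition.

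In the quantum case, let $\sigma_\pm$ be the rotations of the positive and negative crossings. The Hecke relations and (3) give
$$\sigma_+=\sigma_-+z\eta\varepsilon,\qquad \sigma=z^{-1}x^{-1}\sigma_+=z^{-1}\sigma_-x^{-1}.$$
The quantum inversion matrix is $M_\kappa$ with $\sigma_-$ in place of $\sigma$. It differs from $M_\kappa$ by invertible column operations if $\kappa\le0$, and by invertible row operations if $\kappa>0$. So the inversion relation again says that the charge is $\kappa$.

Let $\sigma_-'$ be the first entry of the inverse of the quantum matrix. We check (9) against the definitions in [BSW25, §8].

- For $\kappa\le0$, the cup is $t^{-1}\sigma_-'x^{-\kappa}\eta$. This agrees with (9) because $\sigma'=zx\sigma_-'$.
- For $\kappa<0$, the map $t^{-1}z\,\mathrm{cap}\,x$ is the last entry of the inverse, which is $c$.
- For $\kappa=0$, the cap is $t^{-1}\varepsilon\sigma_-^{-1}$, and the bubble relation says $1+z\varepsilon\sigma_-^{-1}\eta=t^2$. So $\varepsilon\sigma_-^{-1}\sigma_+=t^2\varepsilon$. The cap is therefore $t\varepsilon\sigma_+^{-1}=tz^{-1}cx^{-1}$.
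- For $\kappa>0$, the cap is $t\varepsilon x^\kappa\sigma_-'$, and $\sigma'=z\sigma_-'x$. The definition of the cup and the bubble relation give $\sigma_-\mathrm{cup}=0$ and $\varepsilon x^r\mathrm{cup}=-t^{-1}z^{-1}\delta_{r,\kappa}$ for $1\le r\le\kappa$. Hence $-tz\,x\,\mathrm{cup}=d$.

The quantum bubble series is defined using $x/(u-x)$ in place of $1/(u-x)$, and has leading coefficient $tz^{-1}$. By (2) it is $tz^{-1}O$.

### 5.2 Relations (6) and (7) are equivalent

Fix $n\in\{2,3\}$ and an $\mathfrak S_n$-orbit of words $\mathbf i\in I^n$. In the quantum case treat $\beta$ as an indeterminate. Let $R_{\mathbf i}$ be the localization of $\mathbb Z[\beta^{\pm1}][x_1,\dots,x_n]$ at the elements
$$x_k-x_l\quad(i_k\ne i_l),\qquad \theta x_k-x_l\quad(k\ne l,\ i_l\ne i_k^+).$$
These act invertibly on $E_{\mathbf i}V$. So $R=\prod R_{\mathbf i}$ acts on $\bigoplus E_{\mathbf i}V$.

The simple reflections $w_r$ act on $R$. The operators $\partial_r=(x_r-x_{r+1})^{-1}(1-w_r)$ preserve $R$, by the twisted Leibniz rule. Let $\mathbb F$ be the total ring of fractions of $R$. In $\mathbb F\rtimes\mathfrak S_n$, put
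$$T_r=\beta+(\theta x_{r+1}-x_r)\partial_r,\qquad \tau_r1_{\mathbf i}=\begin{cases}\partial_r1_{\mathbf i},&i_r=i_{r+1},\\ w_r\,g_{i_ri_{r+1}}(x_r,x_{r+1})1_{\mathbf i},&i_r\ne i_{r+1},\end{cases}$$
where $g_{ij}(x_1,x_2)=(\theta x_1-x_2)(\theta x_2-x_1)^{\delta_{i,j^+}-1}$.

The $T_r$ are the Demazure–Lusztig operators, which satisfy (6) [Lu]. The $\tau_r$ are the standard quiver Hecke operators [KL, Ro]. They satisfy (7) because $g_{ij}(x_1,x_2)g_{ji}(x_2,x_1)=\mathsf Q_{ij}(x_1,x_2)$. Direct substitution shows that the two families are related by (8).

Let $\mathcal H$ be the ring generated by $R$ and symbols $T_r$, subject to (6) and the first relation below. Let $\mathcal K$ be generated by $R$ and symbols $\tau_r$, subject to (7) and the second:
$$T_rf-w_r(f)T_r=\gamma(x_r)\partial_r(f),\qquad \tau_rf-w_r(f)\tau_r=\sum_{\mathbf i:\,i_r=i_{r+1}}\partial_r(f)1_{\mathbf i}\qquad(f\in R). \tag{11}$$
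Each ring is spanned over $R$ by one reduced monomial for each permutation. The images of these monomials in $\mathbb F\rtimes\mathfrak S_n$ are triangular for the Bruhat order, with leading coefficients in $\mathbb F^\times$. So both rings embed in $\mathbb F\rtimes\mathfrak S_n$. By (8), they have the same image.

It remains to see that (11) holds in any action. The elements $f$ that satisfy it form a subring closed under inverting units. This subring contains the polynomials, by the first relations in (6) or (7).

It also contains the idempotents $1_{\mathbf i}$. For $\tau$ this is clear. For $T$, relation (6) shows that $T$ preserves $E_iE_i$. It also shows that $T\cdot(x_1-x_2)-\gamma(x_1)$ interchanges $x_1$ and $x_2$, and so maps $E_iE_j$ to $E_jE_i$. These two statements give (11) for idempotents.

Hence an action satisfying either set of relations makes $\bigoplus E_{\mathbf i}V$ a module over $\mathcal H\cong\mathcal K$, and so satisfies the other set.

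### 5.3 The inversion relations

For $i\ne j$, the crossing $\tau:E_jE_i\to E_iE_j$ and the corresponding component of $s$ both interchange the dots. By (3) and (8), $\bar\tau$ is $\sigma_{ij}$ multiplied by an invertible function of $x$ and $y$. So one is invertible exactly when the other is.

On $E_iE_i$ we have
$$\gamma(x_1)s=\beta+(\theta x_2-x_1)\tau=\tau\,\theta(x_1)-x_1\tau.$$
Rotating gives $\sigma_{ii}=\zeta\bar\tau$, where $\zeta=\gamma(x)^{-1}(\theta y-x)$.

This $\zeta$ is an automorphism of $F_iE_i$, because $i^+\ne i$. It commutes with $x$, and $\zeta-1$ is a multiple of $x-y$. In particular $\zeta$ fixes the unit. So $(1,\zeta,1)$ is an isomorphism from the datum defined by $\tau$ to the one defined by $s$.

The two data therefore have the same charge, cup and bubble series, and the Kac–Moody cap is $c_i\zeta$. By (4), the triple $(x-y,x-y,0)$ is an endomorphism of the datum. Hence $c_i(x-y)=0$, and so $c_i\zeta=c_i$.

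Thus $\mathcal R_h$ consists exactly of the objects at which the Kac–Moody inversion relations of weight $h$ hold. Together with Theorem A(a), this proves part (b), and all of part (a) except the shift of weights.

### 5.4 The shift of weights

We use the bubble slide relation. It holds in the Heisenberg categories over any commutative ring [Br, BSWq]. In the generating function form of [BSW25, §§3, 8], it reads
$$E\big(O_V(u)\big)=O_{EV}(u)\,\frac{(u-\theta x)(u-\theta^{-1}x)}{(u-x)^2}. \tag{12}$$

Let $V\in\mathcal R_h$, and let $W\ne0$ be the component of $E_jV$ in $\mathcal R_{h'}$. The subring of $\operatorname{End}(W)$ generated by $x$, $E_j(Z_V)$ and $Z_W$ is commutative and nonzero. Choose a homomorphism from it to an algebraically closed field.

The images of $x$, $\theta x$ and $\theta^{-1}x$ are roots of members of $S_j$, $S_{j^+}$ and $S_k$ respectively, where $k^+=j$. By (5) and (12), $h'_i=h_i+a_{ij}$ for all $i$. So $E_j\mathcal R_h\subseteq\mathcal R_{h+\alpha_j}$. The statement for $F_j$ follows by adjunction. ∎

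### 5.5 Comparison with [BSW25]

By (2), the counterclockwise and clockwise internal bubbles of colour $j$ in [BSW25, §7] are $O_j(x)$ and $O_j(x)^{-1}$.

That paper also changes the dot on $E_i$. Consider a substitution $x=\lambda x^{\rm new}+\lambda'$ with $\tau^{\rm new}=\lambda\tau$. The definitions in §2.1 give
$$c_i^{\rm new}=\lambda^{-h_i-1}c_i,\qquad d_i^{\rm new}=\lambda^{h_i-1}d_i.$$
In the degenerate case $\lambda=1$, and Theorem A(b) specializes to [BSW25, Th. 7.1].

In the quantum case the new dot is $x/i-1$, so $\lambda=i$. We obtain
$$\mathrm{cap}=tz^{-1}\sum_i i^{\,1+h_i}\,c_i^{\rm new}\,x^{-1}B_i(x),\qquad \mathrm{cup}=-t^{-1}z^{-1}\sum_i i^{\,1-h_i}\,x^{-1}B_i(x)^{-1}d_i^{\rm new}.$$
The scalars $i^{1\pm h_i}$ are absent from Theorem 8.3 in the version of [BSW25] available to me. They are necessary. For example, suppose only the eigenvalue $i$ occurs on $EV$ and $FV$, and $\kappa=h_i=-2$. Then $B_i=1$. The definitions give $t^{-1}z\,\mathrm{cap}\,x^2\eta=1$, whereas $c_i^{\rm new}x\eta=i$.

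## 6. Proof of Theorem C

**(a)** The tensor $\sum b\otimes b^\vee$ is symmetric, so conjugating by $s$ gives $sx_1-x_2s=\Delta$. Also $\bar\Delta=\tilde\eta\tilde\varepsilon$. Hence (4) holds with $\tilde\eta\tilde\varepsilon$ in place of $\eta\varepsilon$.

Recall the identities
$$\sum ab\otimes b^\vee=\sum b\otimes b^\vee a,\qquad \sum ba\otimes b^\vee=\sum b\otimes ab^\vee.$$
Together with $sa_1=a_2s$ and $sa_2=a_1s$, they show that each $a\in A$ gives two endomorphisms of the datum:

- $a$ acting on $E$, with left multiplication on $A\otimes V$;
- the mate of $a$ acting on $F$, with right multiplication on $A\otimes V$.

The coefficients of $O$ and of the $O_i$ therefore commute with left and right multiplication by $A$, and with $\operatorname{End}(V)$. So they lie in $Z=Z(A)\otimes Z_V$. This commutative ring acts on the datum, with $Z(A)$ acting through the first kind of endomorphism.

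Since $Z(A)$ is local with residue field $\Bbbk$, every idempotent of $Z$ lies in $Z_V$. The proof in §4 now applies without change.

**(b)** Let $J$ be the radical of $A$. As $A$ is symmetric, indecomposable and not simple, $J^\perp=\operatorname{soc}A\subseteq J$. Choose the basis $\{b\}$ to contain a basis of $J$. Then $b\in J$ or $b^\vee\in J$ for each $b$, so $\Delta$ is nilpotent.

Put $\varphi=s\cdot(x_1-x_2)-\Delta$. The relations give
$$\varphi x_1=x_2\varphi,\qquad \varphi x_2=x_1\varphi,\qquad \varphi^2=\Delta^2-(x_1-x_2)^2.$$
So $\varphi:E_iE_j\to E_jE_i$ is an isomorphism for $i\ne j$. Part (a) gives $E_jF_i\cong F_iE_j$ for $i\ne j$.

The split Grothendieck group of $\mathcal R$ is free on the indecomposable objects. By (a), the commutator of $[E_i]$ and $[F_i]$ acts on classes from $\mathcal R_h$ as the integer $h_i\dim A$. For $j\ne i$, the operator $[E_j]$ commutes with this commutator. So $E_j$ preserves $h_i$ for every $i\ne j$.

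Since $|h|=\kappa$ is fixed, $E_j$ preserves $h_j$ as well. Hence $E_j$, and by adjunction $F_j$, preserves $\mathcal R_h$.

Finally, the dot relations show that $s$ preserves $E_iE_i$. So all relations among $x$, $s$ and $A$ restrict to $E_i$. The remaining relation is the inversion relation of charge $h_i$, which holds by (a). ∎

## References

- [BGR] J. Ball, I. Gohberg, L. Rodman, *Interpolation of Rational Matrix Functions*, Birkhäuser, 1990.
- [BK] J. Brundan, A. Kleshchev, Blocks of cyclotomic Hecke algebras and Khovanov–Lauda algebras, *Invent. Math.* 178 (2009).
- [Br] J. Brundan, On the definition of Heisenberg category, arXiv:1709.06589.
- [BS] J. Brundan, A. Savage, Isomeric Heisenberg and Kac–Moody categorification I, arXiv:2511.18587.
- [BSW25] J. Brundan, A. Savage, B. Webster, An update on Heisenberg and Kac–Moody categorification, arXiv:2508.14378.
- [BSW26] J. Brundan, A. Savage, B. Webster, Brauer and iquantum categorification, arXiv:2610.25922.
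- [BSWq] J. Brundan, A. Savage, B. Webster, On the definition of quantum Heisenberg category, arXiv:1812.04779.
- [GRS] M. Gao, H. Rui, L. Song, Affine and cyclotomic Brauer categorification via ı-Kac–Moody 2-categories: the half-integral type AIII case, arXiv:2609.07018.
- [HKM] J. Brundan, A. Savage, B. Webster, Heisenberg and Kac–Moody categorification, arXiv:1907.11988.
- [KL] M. Khovanov, A. Lauda, A diagrammatic approach to categorification of quantum groups I, *Represent. Theory* 13 (2009).
- [Lu] G. Lusztig, Affine Hecke algebras and their graded version, *J. Amer. Math. Soc.* 2 (1989).
- [MS] A. Mathas, C. Stroppel, RaFH and CRaFH superalgebras: Frobenius forms, representation theory and respectability, arXiv:2611.01803.
- [Ro] R. Rouquier, 2-Kac–Moody algebras, arXiv:0812.5023.
- [Sa] A. Savage, Frobenius Heisenberg categorification, arXiv:1802.01626.
- [We] B. Webster, Unfurling Khovanov–Lauda–Rouquier algebras, arXiv:1603.06311.
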